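# Detecting Friedel oscillations below the atomic shot noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imaging the Friedel oscillations of a one-dimensional ideal Fermi gas has been estimated to require thousands of tubes, because of atomic shot noise. We show that a different readout avoids most of this noise. Where the potential is flat, the density of a stationary gas equals, up to a constant, the mean of a windowed reflection operator, which a Ramsey sequence measures. For a long tube with any repulsive barrier of finite range, we bound its variance at every temperature. At the second maximum next to a hard wall and $T/T_F=0.1$, a precision of 5% requires at most 40 tubes instead of 1600. The peak-valley amplitude requires at least 20 times fewer tubes. At $T=0$, 92 tubes resolve the $m$-th oscillation at three standard deviations for any $m\ge2$, while imaging needs about $700m^2$. For weak oscillations, long windows and low temperature, the readout attains the quantum Cramér–Rao bound, including its prefactor.

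## 1 Introduction

A barrier in a degenerate Fermi gas is surrounded by density ripples of period $\lambda=\pi/k_F$ [1]. Riechers, Hueck, Luick, Lompe and Moritz [2] analysed how to image them in an array of one-dimensional ideal gases. They found that the second oscillation has a peak-valley amplitude of 9% at $T/T_F=0.1$. A bin of length $\lambda/4$ holds a quarter of an atom on average, so 1600 tubes are needed for a precision of 5%, even with a perfect detector. Pauli blocking does suppress number fluctuations [3,4], but substantially only in bins too wide to resolve the ripples.

Related oscillations have since been seen for two anyons on five lattice sites [5] and in the one-body correlations of excited Bose gases [6]. The closest proposal for overcoming shot noise is that of Yang et al. [7]. They couple the atoms continuously to a narrow-linewidth cavity, which averages the density over the atomic motion, and they simulate a single scan of the Friedel oscillations of 16 fermions. For experiments that end in one destructive image, we know of no improvement on the estimate of Ref. [2].

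Here we obtain full spatial resolution with the noise of a bin many periods wide, and we determine the best precision that any measurement on a given interval can reach.

Several ingredients are known. The Wigner function is the mean of a reflection operator [8] and can be measured by Ramsey interferometry [9]. Winkelmann et al. [10] proposed state-dependent traps to do so for single atoms, and we use their method. De Bruyne et al. [11] found that near a hard wall at $T=0$ the Wigner function at zero momentum oscillates without damping. Replacing an observable by a quieter one with the same stationary mean is familiar from Monte Carlo methods [12]. Our contributions are the resulting density estimator, its variance bound (13) for arbitrary barriers, and the matching lower bounds (18) and (19).

## 2 Density distribution and reflection signal

We set $\hbar=k_B=1$ and the atomic mass to $1/2$. Then $H=-\partial_y^2+V(y)$, the bulk density is $\bar n=k_F/\pi=1/\lambda$, and $E_F=T_F=k_F^2$. Consider a stationary one-body density matrix

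$$K(y,z)=\sum_j f_j\,\phi_j(y)\phi_j(z),\qquad n(y)=K(y,y).$$

The $\phi_j$ are real solutions of the stationary Schrödinger equation, and the sum may be an integral. In this section the occupations $f_j$ need not be thermal.

A *window* is a real, even, bounded function $w$ supported in $[-\ell,\ell]$, with $\int w=1$. We define

$$\hat R_x=\int w(s)\,\hat\psi^\dagger(x+s)\hat\psi(x-s)\,ds,\qquad 
\hat N_x=\int w(s)\,\hat\psi^\dagger(x+s)\hat\psi(x+s)\,ds. \tag{1}$$

The operator $\hat N_x$ is a smoothed density. The operator $\hat R_x$ is the second quantization of $w\Pi$, where $\Pi$ reflects about $x$ and $w$ multiplies by $w(y-x)$. For numerical values we use the semicircle

$$w(s)=\frac{2}{\pi\ell^2}\sqrt{\ell^2-s^2}, \tag{2}$$

which Dyson and Mehta introduced to estimate mean level densities [13].

Let $G(x,s)=K(x+s,x-s)$, which is even in $s$. Applying the Schrödinger equation to each orbital gives

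$$\partial_x\partial_sG=[V(x+s)-V(x-s)]\,G, \tag{3}$$

since the orbital energy cancels. If $V$ is constant on an interval $J$, it follows that $G(x,s)=n(x)-c(s)$ whenever $x\pm s\in J$, with an even function $c$. Hence, for every window lying in $J$,

$$\boxed{\ \langle\hat R_x\rangle=n(x)-\int w(s)c(s)\,ds.\ } \tag{4}$$

The offset does not depend on $x$. However wide the window, $\langle\hat R_x\rangle$ follows the oscillations with their full amplitude. In particular, the peak-valley difference is

$$\Theta=n(x)-n(x')=\langle\hat R_x\rangle-\langle\hat R_{x'}\rangle,\qquad |x-x'|=\lambda/2. \tag{5}$$

This requires no knowledge of the barrier or the temperature.

The simplest example is a hard wall at the origin at $T=0$, where $n(x)=\bar n-\sin(2k_Fx)/(2\pi x)$. We sample the $m$-th oscillation at $x=(m-\tfrac14)\lambda$ and $x'=(m+\tfrac14)\lambda$. The amplitude and the largest admissible half-width are

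$$\Theta_m=\frac{\bar n\,m}{\pi(m^2-1/16)},\qquad \ell=(m-\tfrac14)\lambda . \tag{6}$$

Thus $\Theta_2=0.16\,\bar n$, in agreement with Ref. [2].

A real potential is not exactly flat. With $W(s)=2\int_s^\ell w$, integration by parts gives $\langle\hat R_x\rangle-n(x)=\int_0^\ell W\,\partial_sG\,ds$. Equation (3) then yields

$$\frac{d}{dx}\big[\langle\hat R_x\rangle-n(x)\big]=\int_0^\ell W(s)\,[V(x+s)-V(x-s)]\,G(x,s)\,ds .$$

Suppose that $V$ varies by at most $\delta V$, and that $n\le n_{\max}$, on the interval spanned by the two windows. The Cauchy–Schwarz inequality gives $|G|\le n_{\max}$, and $\int_0^\ell W=4\ell/3\pi$ for the semicircle. The error in (5) is therefore at most

$$\frac{2\pi}{3}\,\frac{\ell}{\lambda}\,\frac{\delta V}{E_F}\,n_{\max}. \tag{7}$$

For $\ell=1.75\lambda$ and $\delta V=0.003E_F$ this is 1.1% of $n_{\max}$.

## 3 Experimental sequence

The tubes are prepared as in Ref. [2], with all atoms in an internal state $\uparrow$. The readout uses a second state $\downarrow$. The two states must not interact, which can be arranged at the zero crossing of a Feshbach resonance. Following Refs. [9,10], the sequence is:

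1. Apply a fast $\pi/2$ pulse and remove the barrier.
2. For a time $\pi/\omega$, apply harmonic traps centred at $x$, with frequency $2\omega$ for $\uparrow$ and $\omega$ for $\downarrow$.
3. Apply a second $\pi/2$ pulse and image both states.
4. Sum $w(y_i-x)$ over the $\uparrow$ atoms of a tube, and subtract the same sum over its $\downarrow$ atoms.

The $j$-th oscillator level has parity $(-1)^j$. Step 2 therefore acts as $-1$ on $\uparrow$ and as $-i\Pi$ on $\downarrow$. The constant relative phase is absorbed in the second pulse. Up to a global phase, the one-particle evolution is then

$$U=\tfrac12(1+\Pi)+\tfrac12(1-\Pi)\,\tau_x ,$$

where $\tau_x,\tau_z$ are Pauli matrices of the internal state. Since $w$ commutes with $\Pi$, we have $U^\dagger w\tau_zU=w\Pi\,\tau_z$. For an initially polarized gas, step 4 thus measures $\hat R_x$ exactly, with no added noise.

For $^6$Li with $\lambda=4\,\mu$m, a frequency $\omega=2\pi\times200$ Hz gives a duration of 2.5 ms. Atoms that start within $7\,\mu$m of $x$ at the Fermi velocity stay within $10\,\mu$m of it. We assume ideal pulses and harmonic traps.

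## 4 Signal to noise ratio

### 4.1 Relation to the noise of a wide bin

As in Ref. [2], we now take the grand canonical state. Write $f(k)=[e^{(k^2-\mu)/T}+1]^{-1}$, including its limit at $T=0$. By Wick's theorem, a one-body observable $A$ has variance $\operatorname{Tr}[KA(1-K)A]$. All operators in the following traces may be restricted to $[x-\ell,x+\ell]$. With $\tilde K=\Pi K\Pi$,

$$\operatorname{Var}\hat R_x=\operatorname{Tr}(Kw^2)-\operatorname{Tr}(Kw\tilde Kw). \tag{8}$$

The variance of $\hat N_x$ is the same expression with $\tilde K$ replaced by $K$. The two differ by $\tfrac12\operatorname{Tr}[(K-\tilde K)w(K-\tilde K)w]$. Inserting $G(x,s)=n(x)-c(s)$ gives

$$\operatorname{Var}\hat R_x=\operatorname{Var}\hat N_x+\frac12\iint w(s)w(s')\Big[n\big(x+\tfrac{s+s'}2\big)-n\big(x-\tfrac{s+s'}2\big)\Big]^2ds\,ds' . \tag{9}$$

This holds for any potential outside the window, so it includes tubes of finite length. The noise is that of a wide bin, plus a term quadratic in the Friedel oscillation.

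In the homogeneous gas the density matrix is $K_0(y,z)=a(y-z)$, with $a(u)=\int\frac{dk}{2\pi}f(k)e^{iku}$. Both variances then equal

$$\sigma_w^2=\int\frac{dq}{2\pi}\,|\hat w(q)|^2S(q),\qquad S(q)=\int\frac{dk}{2\pi}\,f(k)\,[1-f(k+q)], \tag{10}$$

where $\hat w$ is the Fourier transform of $w$. Let $\chi=S(0)=T\,\partial\bar n/\partial\mu$. Because $f$ is even and decreases with $|k|$,

$$S(q)-\chi\le\int\frac{dk}{2\pi}\,[f(k)-f(k+q)]_+=\int_{-|q|/2}^{|q|/2}\frac{dk}{2\pi}\,f(k)\le\frac{|q|}{2\pi}. \tag{11}$$

For the semicircle, $\hat w(q)=2J_1(q\ell)/(q\ell)$ and $\int w^2=16/(3\pi^2\ell)$. Using $\int_0^\infty J_1(t)^2\,dt/t=1/2$, we obtain

$$\sigma_w^2\le\frac{16\chi}{3\pi^2\ell}+\frac1{\pi^2\ell^2}. \tag{12}$$

### 4.2 Arbitrary barriers

We next show that a barrier can at most double this variance. Take an infinitely long tube with a bounded, compactly supported potential $V\ge0$ that vanishes for $y>0$. A hard wall at some $y\le0$ is also allowed. Then, for every temperature, every window $w\ge0$ and every $x\ge\ell$,

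$$\boxed{\ \operatorname{Var}\hat R_x\le2\sigma_w^2 .\ } \tag{13}$$

To prove this, note that there are no bound states, so the scattering states are complete. On $y>0$ they are $(e^{-iky}+re^{iky})/\sqrt{2\pi}$ and $te^{iky}/\sqrt{2\pi}$, with $k>0$ and $|r|^2+|t|^2=1$. For a function $u$ supported in $y>0$, put $u_\pm=\int u(y)e^{\pm iky}dy$. For any bounded $h\ge0$,

$$\langle u|h(H)|u\rangle=\int_0^\infty\frac{dk}{2\pi}\,h(k^2)\Big[|u_+|^2+|u_-|^2+2\operatorname{Re}(r\,u_+u_-^*)\Big].$$

The bracket is at most twice its value for $r=0$. We choose $h$ to be the Fermi function and then its complement. This gives the operator inequalities $K\le2K_0$ and $1-K\le2(1-K_0)$ on the half-line $y>0$. With $B=K-K_0$, they say that

$$0\le K_0-B\le1 . \tag{14}$$

Now expand (8). Since $\Pi$ commutes with $K_0$ and $w$,

$$\operatorname{Var}\hat R_x=\sigma_w^2+\Lambda-\operatorname{Tr}(Bw\tilde Bw),\qquad \Lambda=\operatorname{Tr}(Bw^2)-2\operatorname{Tr}(K_0wBw), \tag{15}$$

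where $\tilde B=\Pi B\Pi$. The same $\Lambda$ appears, with the opposite sign, in a trace that is non-negative by (14):

$$0\le\operatorname{Tr}\big[(K_0-B)\,w\,(1-K_0+B)\,w\big]=\sigma_w^2-\Lambda-\operatorname{Tr}(BwBw).$$

Adding this to (15) gives

$$\operatorname{Var}\hat R_x\le2\sigma_w^2-\tfrac12\operatorname{Tr}\Big[\big(w^{1/2}(B+\tilde B)w^{1/2}\big)^2\Big],$$

which proves (13).

The factor 2 disappears far from the barrier. Indeed, $B(y,z)=\pi^{-1}\int_0^\infty f\operatorname{Re}[re^{ik(y+z)}]\,dk$ tends to zero by the Riemann–Lebesgue lemma. By (15), $\operatorname{Var}\hat R_x\to\sigma_w^2$ as $x\to\infty$ for any fixed window.

### 4.3 Number of tubes

To estimate $\Theta$ with $M$ tubes, we measure $\hat R_x$ on half of them and $\hat R_{x'}$ on the other half. By (5) the difference of the averages is unbiased. In the noise model of Ref. [2], each bin of an image has variance $4\bar n^2$, and one image supplies both bins. The two methods therefore give

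$$\operatorname{Var}_{\rm reflection}\le\frac{8\sigma_w^2}{M},\qquad \operatorname{Var}_{\rm imaging}=\frac{8\bar n^2}{M}. \tag{16}$$

Both counts refer to one side of the barrier.

The Sommerfeld expansion gives $\chi=\tfrac12\bar n\,(T/T_F)[1+\tfrac{\pi^2}{12}(T/T_F)^2+\dots]$. At $T/T_F=0.1$ we round this up to $0.051\bar n$. Equations (12), (13) and (16) then yield the following values. The gain is the factor by which the number of tubes needed for $\Theta$ is reduced.

| $\ell/\lambda$ | Tubes for 5% at one point, $T=0.1T_F$ (imaging: 1600) | Gain, $T=0.1T_F$ | Gain, $T=0$ |
|---|---|---|---|
| 1 | ≤ 104 | ≥ 7.7 | ≥ 9.8 |
| 1.75 | ≤ 40 | ≥ 20 | ≥ 30 |
| 2.75 | ≤ 19 | ≥ 42 | ≥ 74 |
| 4.75 | ≤ 9 | ≥ 97 | ≥ 222 |

The last three rows correspond to the second, third and fifth maxima next to a hard wall. With $\ell=1.75\lambda$, an amplitude of 9% reaches a signal to noise ratio of 3 with 440 tubes, compared with about 8900 for imaging.

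A soft barrier leaves less flat space. The Gaussian of Ref. [2] has fallen below $0.004E_F$ at twice its $1/e^2$ radius. If it is cut off there, (13) applies with $\ell$ measured from the cut. The first row shows the gain that remains when only one period is available.

At $T=0$ the scaling with distance changes. For a hard wall, (6), (12) and (16) show that the $m$-th oscillation reaches a signal to noise ratio $z$ as soon as

$$M\ge8z^2\Big(1+\frac1{4m}\Big)^2\quad\text{(reflection)},\qquad M\ge8\pi^2z^2\Big(m-\frac1{16m}\Big)^2\quad\text{(imaging)}.$$

For $z=3$, 92 tubes suffice for any $m\ge2$. An image shows all positions at once, whereas the reflection centre must be scanned. Even so, resolving every oscillation from the second to the $m$-th takes at most $92(m-1)$ tubes, compared with about $700m^2$.

Linear filtering of images does not close this gap. Suppose the signal is known to be $\tfrac12\Theta\sin2k_Fy$ on $[-L,L]$, with $L$ a multiple of $\lambda/4$. An unbiased filter $h$ obeys $\int h\sin2k_Fy\,dy=2$, so $\int h^2\ge4/L$. In the Poisson model of Ref. [2], its variance is then at least $4\bar n/(ML)$. Our two windows with $\ell=1.75\lambda$ span $L=2\lambda$, and their variance is still five times smaller at $T/T_F=0.1$.

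### 4.4 Detection noise

Suppose that each atom is independently detected with probability $\eta$ and assigned the wrong state with probability $p$. Let its recorded position have an independent error with even distribution $\rho$. We divide the sum in step 4 by $\eta(1-2p)$.

Conditioning on the true positions and states shows that the result has the mean of $\hat R_x$ with the window $\rho*w$. Its variance exceeds that of this operator by

$$\int\Big[\frac{(\rho*w^2)(s)}{\eta(1-2p)^2}-(\rho*w)(s)^2\Big]\,n(x+s)\,ds .$$

As long as the window $\rho*w$ lies in the flat region, (4) still holds. Optical blur therefore does not attenuate the measured oscillation, and the spatial resolution comes from the placement of the trap centre.

As an estimate, take $\eta=0.98$, $p=0.01$, negligible blur and $n\approx\bar n$. At $\ell=1.75\lambda$ the added variance is $0.02\bar n^2$, which costs eight more tubes for a precision of 5%.

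## 5 Quantum limit of the readout

We finally ask whether another measurement could do better. Let $I=[-L,L]$ be a flat interval with $L>\lambda/4$, and let $\Theta=n(\lambda/4)-n(-\lambda/4)$. Consider the number-conserving Gaussian states with

$$K_\theta(y,z)=a(y-z)\cos\theta(y-z)+a(y+z)\sin\theta(y+z). \tag{17}$$

They are stationary, since they fill the orbitals $(\cos ky+\sin ky)/\sqrt{2\pi}$ with occupations $f(k-\theta)$. At $\theta=0$ we recover the homogeneous gas, and there $\partial_\theta\Theta=\lambda\,a(\lambda/2)$.

This family describes a weak Friedel oscillation. At $T=0$ the first-order change of $K_\theta$ is $\theta\sin[k_F(y+z)]/\pi$. A hard wall at a large distance $x_0=(m+\tfrac12)\lambda$ produces the same change to leading order, with $\theta=1/(2x_0)$.

We allow any measurement, including joint ones, on the atoms that lie in $I$ in $M$ independent tubes. Its outcome $X$ is only required to be locally unbiased for $\Theta$ in the family (17) at $\theta=0$. We claim that, at $\theta=0$,

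$$\operatorname{Var}X\ge\frac{4}{\pi^2L^2M}\qquad(T=0), \tag{18}$$

$$\operatorname{Var}X\ge\gamma\,\frac{4\sigma_*^2(L)}{M}\qquad(T>0). \tag{19}$$

Here $\sigma_*^2(L)$ is the minimum of $\sigma_w^2$ over windows of half-width $L$. The factor $\gamma$ depends only on $T/T_F$, and $\gamma\to1$ as $T/T_F\to0$.

The reflection readout fits into $I$ with $\ell=L-\lambda/4$, and its variance at $\theta=0$ is exactly $4\sigma_w^2/M$. At $T=0$ this is at most $4/(\pi^2\ell^2M)$ for the semicircle. At $T>0$ it equals $4\sigma_*^2(\ell)/M$ for the best window. Thus, as $T/T_F\to0$, no measurement gains more than would be gained by widening the window by a quarter period on each side.

### 5.1 Fisher information

Let $\Pi$ now reflect about the origin. Take a real, odd, bounded function $g$ of compact support with $g(y)=y$ on $I$. The operator $g\Pi$ is anti-Hermitian and its square is $-g^2$. Hence

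$$e^{\theta g\Pi}=\cos\theta g+(\sin\theta g)\,\Pi$$

is unitary. It transforms $K_0$ into

$$a(y-z)\cos\theta[g(y)-g(z)]+a(y+z)\sin\theta[g(y)+g(z)].$$

This equals (17) on $I\times I$. By Wick's theorem, a measurement in $I$ cannot distinguish the two families. The quantum Cramér–Rao inequality [14] therefore gives

$$\operatorname{Var}X\ge\frac{[\lambda\,a(\lambda/2)]^2}{M\,F[g]},\qquad F[g]=2\sum_{\alpha,\beta}\frac{(p_\alpha-p_\beta)^2}{p_\alpha+p_\beta}\,|\Gamma_{\alpha\beta}|^2. \tag{20}$$

Here $p_\alpha$ are the thermal weights of the momentum Fock states, and $\Gamma$ is the second quantization of $ig\Pi$.

We evaluate $F$ as in Ref. [15], on a ring whose length tends to infinity. Only pairs of states related by moving one atom from $k$ to $k'$ contribute. For these,

$$\frac{p_\alpha-p_\beta}{p_\alpha+p_\beta}=\tanh\frac{k'^2-k^2}{2T}.$$

Summing $p_\alpha-p_\beta$ over all other occupations gives $f(k)-f(k')$. The matrix element has modulus $|\hat g(k+k')|$ divided by the ring length. Replacing $k$ by $-k$, we find

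$$F[g]=2\int\frac{dq}{2\pi}\,|\hat g(q)|^2Q(q),\qquad Q(q)=\int\frac{dk}{2\pi}\,[f(k)-f(k+q)]\tanh\frac{(k+q)^2-k^2}{2T}. \tag{21}$$

Both $Q$ and $S$ are even. For $q,P>0$ define

$$\Delta(P)=f(P-q/2)-f(P+q/2)\ge0,\qquad \zeta(P)=\tanh(qP/T),$$

with $\zeta=1$ at $T=0$. Then

$$Q=\frac1\pi\int_0^\infty\!\Delta\,\zeta\,dP,\qquad S=\frac1{2\pi}\int_0^\infty\frac{\Delta}{\zeta}\,dP,\qquad \int_0^\infty\!\Delta\,dP\le q,\qquad \int_0^\infty\!\Delta\,P\,dP=qk_F . \tag{22}$$

It follows that $Q\le|q|/\pi$ and, for $T>0$, that $Q\le\bar nq^2/T$. These bounds let us drop the condition of compact support. If $g$ is multiplied by a smooth cutoff of growing width, $F$ converges when $g$ belongs to the Sobolev space $H^{1/2}$. For $T>0$ it also converges when $g$ is bounded and $g'\in L^2$.

### 5.2 Zero temperature

Choose $g$ to be the Hilbert transform of the semicircle $\sqrt{L^2-y^2}$. It equals $y$ on $I$ and $y-\operatorname{sgn}(y)\sqrt{y^2-L^2}$ outside. Its Fourier transform has modulus $\pi L\,|J_1(qL)/q|$, so $g\in H^{1/2}$ and

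$$F[g]\le\frac1{\pi^2}\int|q|\,|\hat g(q)|^2dq=L^2 .$$

Since $\lambda\,a(\lambda/2)=2/\pi$ at $T=0$, inequality (20) gives (18).

### 5.3 Finite temperature

Equation (10) can be written as $\sigma_w^2=\langle w|\mathcal S|w\rangle$, where $\mathcal Sw=\bar nw-a^2*w$. The Cauchy–Schwarz inequality gives $0<\chi\le S(q)\le\bar n$. Hence this quadratic form has a unique minimizer $w_*$ in $L^2(I)$ under the constraint $\int w=1$.

By uniqueness, $w_*$ is even. It satisfies $\mathcal Sw_*=\sigma_*^2$ on $I$, which also shows that it is bounded. We choose

$$g(y)=\frac1{\sigma_*^2}\int_0^y(\mathcal Sw_*)(u)\,du .$$

This function is odd and equals $y$ on $I$. It is admissible because $\mathcal Sw_*\in L^1\cap L^2$. Inserting $|\hat g|=S|\hat w_*|/(|q|\sigma_*^2)$ in (21) gives

$$F[g]\le\frac{C}{\pi^2\sigma_*^2},\qquad C=\sup_{q>0}\frac{2\pi^2S(q)Q(q)}{q^2}.$$

Thus (19) holds with $\gamma=\min\{1,\,[\pi\lambda\,a(\lambda/2)/2]^2/C\}$, which is independent of $L$. The square bracket tends to 1 as $T/T_F\to0$. It remains to show that $\limsup C\le1$. Fix $0<\varepsilon<1$.

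For $q\ge\varepsilon k_F$, inequality (11) and $Q\le q/\pi$ give

$$\frac{2\pi^2SQ}{q^2}\le1+\frac{2\pi\chi}{\varepsilon k_F},$$

and the right-hand side tends to 1.

For $q<\varepsilon k_F$, we use that $\zeta(P)$ increases while $\zeta(P)/P$ decreases. Consequently

$$\frac{\zeta(P)}{\zeta(P')}+\frac{\zeta(P')}{\zeta(P)}\le\frac P{P'}+\frac{P'}P .$$

Symmetrizing the product of the first two integrals in (22) then yields

$$2\pi^2SQ\le\int_0^\infty\!\Delta\,P\,dP\int_0^\infty\frac{\Delta}{P}\,dP=qk_F\int_0^\infty\frac{\Delta}{P}\,dP .$$

The range $P\ge(1-\varepsilon)k_F$ contributes at most $q/[(1-\varepsilon)k_F]$ to the last integral. For smaller $P$, the mean value theorem in the energy gives

$$\frac{\Delta}{P}\le\frac{2q}{T}\exp\Big[-\frac{\mu-(1-\varepsilon/2)^2k_F^2}{T}\Big].$$

Since $\mu/k_F^2\to1$, this range contributes $o(1)\,q/k_F$, uniformly in $q$. Therefore $\limsup C\le1/(1-\varepsilon)$ for every $\varepsilon$, which completes the proof of (19).

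## 6 Conclusion

The shot noise of a narrow bin does not limit the detection of static Friedel oscillations. A windowed reflection measurement returns the same density differences with at most twice the bulk variance of a smooth, wide bin. For the second oscillation next to a hard wall at $T/T_F=0.1$, it reduces the number of tubes by a factor of at least 20. At $T=0$ the number of tubes no longer grows with the distance from the wall. For weak oscillations, long windows and low temperature, no unbiased measurement on the same interval does better asymptotically.

The method requires a state-dependent trap and state-resolved imaging. The explicit bound (13) assumes a long tube and a flat potential under the window. The lower bounds concern the atoms present in an interval at one instant, so they do not constrain continuous monitoring [7]. Equation (3) acquires extra terms in interacting or time-dependent gases, and whether a comparable gain is possible there remains open.
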